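\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\ix}{\int_{-\infty}^{x}}

\begin{document}

\title{Inhomogeneous Burgers Equation and a Dense Class of Exactly Solvable Forcing Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the Feynman-Kac path integral in closed form, and so solve the initial value problem of the inhomogeneous Burgers equation, for the forcing terms $F=\alpha(t)x+f(t)-4\nu^2\partial_x^3\log\tau$, where $\tau$ is a finite determinant of error functions. We prove that these forcing terms are dense: on any finite time interval, the last term approximates uniformly every continuous function of $(x,t)$ that vanishes at spatial infinity. The solution for any bounded continuous perturbation of $\alpha(t)x+f(t)$ is therefore a limit of explicit solutions. The same argument shows, in every dimension and with no decay assumption, that the heat kernel at a single time determines a bounded time dependent potential up to a function of time.
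\end{abstract}

\section{Introduction}

A forcing term usually destroys the exact solvability of a nonlinear evolution equation. The inhomogeneous Burgers equation,
\begin{equation}
u_t+uu_x-\nu u_{xx}=F(x,t),\qquad \nu>0, \tag{1.1}
\end{equation}
is a partial exception, since the Hopf-Cole transformation$^{1}$
\begin{equation}
u=-2\nu\,\psi_x/\psi \tag{1.2}
\end{equation}
turns it into the linear equation
\begin{equation}
\psi_t=\nu\psi_{xx}-V(x,t)\psi,\qquad F=2\nu V_x. \tag{1.3}
\end{equation}
The initial value problem (IVP) is thereby reduced to finding the heat kernel of (1.3). This kernel, however, is known explicitly only for special $V$.

Orlowski and Sobczyk$^{2}$ treated $F=f(t)$. Wospakrik and Zen$^{3}$ wrote the kernel as a Feynman-Kac path integral and evaluated it for $F=\omega^2x+f(t)$, where the action is quadratic. Eule and Friedrich$^{4}$ allowed a time dependent slope, and equations with variable coefficients were studied in refs.~5 and 6. Zuparic and Hoek$^{7}$ solved the IVP for a Coulomb type potential on the half line. Explicit Green's functions are also known for stationary soliton potentials$^{8}$ and for the time dependent soliton potentials of the KP-II equation$^{9}$. Each of these results concerns a particular family of potentials.

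In this paper we show that the forcing terms with a closed form kernel are dense. We solve the IVP for
\begin{equation}
F=\alpha(t)x+f(t)-4\nu^2\,\partial_x^3\log\tau, \tag{1.4}
\end{equation}
where $\tau$ is a positive $N\times N$ determinant of error functions. The result of ref.~3 is the case $N=0$, $\alpha=\omega^2$. We then prove that the last term of (1.4) can be made uniformly close to \textit{any} continuous function of $x$ and $t$ that vanishes as $|x|\to\infty$, with no smallness assumption.

The algebra behind (1.4) is the standard dressing, or binary Darboux, transformation$^{10}$, applied to Gaussians. Our main contribution is the density theorem. For time independent potentials, approximation by solvable ones is a classical part of inverse spectral theory$^{11}$. For time dependent potentials the closest result we know is Krichever's$^{12}$. He approximated potentials periodic in both $x$ and $t$ by finite-gap potentials, and proved a completeness theorem for products of Bloch functions. Finite-gap potentials do not decay, and they are expressed through theta functions of Riemann surfaces of growing genus. Here no periodicity is assumed, and the only special functions in the kernel are the normal distribution functions of one and two variables.

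Our proof rests on the completeness of products of solutions of (1.3) and of its adjoint. It also shows that the kernel at one time determines the forcing term. Alberola, Aroua and Caro$^{13}$ proved such uniqueness for super-exponentially decaying potentials in dimension $n\ge2$. We remove the decay assumption and include $n=1$, the case of eq.~(1.1).

The paper is arranged as follows. Sec.~II formulates the IVP and removes the affine part of $F$. Sec.~III gives the exact solution for (1.4), with an illustration. Sec.~IV proves the density theorem, and Sec.~V treats the inverse problem. The lemma on which these two sections depend is derived in Appendices A and B.

\section{Initial Value Problem and the Heat Kernel}

Let $F=\alpha(t)x+f(t)+F_1(x,t)$ for $0\le t\le T_0$, with $\alpha$, $f$ continuous and $F_1$ bounded and continuous. Define $\rho$ and $q$ by
\[
\ddot\rho=\alpha\rho,\qquad \ddot q=\alpha q+f,\qquad \rho(0)=1,\quad \dot\rho(0)=q(0)=\dot q(0)=0.
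\]
We assume $\rho>0$ on $[0,T_0]$, which always holds if $\alpha\ge0$. Following refs.~2 and 4, put
\begin{equation}
X=\frac{x-q}{\rho},\qquad \theta=\nu\int_0^t\frac{ds}{\rho(s)^2},\qquad
u=\dot q+\dot\rho X+\frac{\nu}{\rho}\,\tilde u(X,\theta). \tag{2.1}
\end{equation}
The operator $\partial_t+(\dot q+\dot\rho X)\partial_x$ annihilates $X$, so (1.1) becomes
\begin{equation}
\tilde u_\theta+\tilde u\tilde u_X-\tilde u_{XX}=\nu^{-2}\rho^3F_1,\qquad 0\le\theta\le T:=\theta(T_0). \tag{2.2}
\end{equation}
Thus, unless stated otherwise, we take $\nu=1$, $\alpha=f=0$ and $0\le t\le T$.

For bounded initial data $u_0$, by the solution of the IVP we mean the unique bounded solution of the associated Duhamel equation, carried back by (2.1) in the general case. It obeys $|u|\le\sup|u_0|+T\sup|F|$. If $F=2V_x$ with $V$ bounded and continuous, it is given by$^{3}$
\begin{equation}
u(x,t)=-2\,\partial_x\log\int_{-\infty}^{\infty}K_V(x,t;y,0)\exp\Big[-\frac12\int_0^yu_0\Big]dy. \tag{2.3}
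\end{equation}
Here $K_V$ is the Feynman-Kac integral
\begin{equation}
K_V(x,t;y,s)=p(x-y,t-s)\;\mathbb{E}\exp\Big[-\int_s^tV(\gamma(t'),t')\,dt'\Big], \tag{2.4}
\end{equation}
where $p(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $\gamma$ is the corresponding Brownian bridge from $(y,s)$ to $(x,t)$.

Two estimates control the effect of changing the forcing term. By (2.4),
\begin{equation}
\big|\log(K_V/K_{\hat V})\big|\le(t-s)\sup|V-\hat V|. \tag{2.5}
\end{equation}
Next, let $u$, $\hat u$ have the same initial value and forcing terms $F$, $\hat F$. Their difference $w$ satisfies
\[
w(t)=\int_0^te^{(t-s)\partial_x^2}\Big[F-\hat F-\tfrac12\partial_x\big((u+\hat u)w\big)\Big]ds.
\]
In the norm $\sup_xe^{-\delta|x|}|w|$, with $\delta=0$ or $1$, the operators $e^{t\partial_x^2}$ and $\partial_xe^{t\partial_x^2}$ are bounded by $C$ and $Ct^{-1/2}$. The singular Gronwall inequality then gives
\begin{equation}
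\sup_{x,t}e^{-\delta|x|}|u-\hat u|\le C\sup_{x,t}e^{-\delta|x|}|F-\hat F|, \tag{2.6}
\end{equation}
where $C$ depends only on $T$ and on bounds for $|u_0|$, $|F|$ and $|\hat F|$.

We write $\|\cdot\|_j$ for the norm of the Sobolev space $H^j$, and $\X_j=C([0,T];H^j)$. Potentials are real and of one of two types:
\begin{itemize}
\item[(I)] $x\in\R$ and $V\in\X_m$ for an integer $m\ge1$. We then set $k=m+1$.
\item[(II)] $x\in\R^n$ and $V$ is bounded and measurable. We then set $k=0$ and read $\partial_x^2$ as the Laplacian.
\end{itemize}
A \textit{solution} $\psi$ and an \textit{adjoint solution} $\phi$ are elements of $\X_k$ with
\[
\psi_t=\psi_{xx}-V\psi,\qquad -\phi_t=\phi_{xx}-V\phi.
\]
The operator $e^{t\partial_x^2}$ maps $H^j$ to $H^{j+1}$ with norm $O(t^{-1/2})$, so iterating Duhamel's formula gives the following standard facts. Each $\psi(0)\in H^k$ determines one solution, which depends continuously on $V$ and $\psi(0)$. The propagator $U(t,s)$, whose kernel is $K_V$, is bounded from $L^2$ to $H^k$ for $t>s$. Finally,
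\begin{equation}
\big\|U(t,s)-e^{(t-s)\partial_x^2}\big\|_{H^k\to H^k}\le C(t-s)^{1/2}, \tag{2.7}
\end{equation}
with $C$ depending only on $T$, $k$ and the norm of $V$. The same holds for adjoint solutions, which are propagated backwards by the transpose $U(t,s)^\top$.

\section{Solutions for Forcing Terms of Determinant Type}

Call a finite real linear combination of the functions $p(x-a,t+1)$, $a\in\R$, a \textit{forward sum}. Call such a combination of the functions $p(x-b,T+1-t)$, $b\in\R$, a \textit{backward sum}. These are solutions and adjoint solutions for $V=0$. Given a row $\bpsi$ of $N\ge0$ forward sums and a column $\bphi$ of $N$ backward sums, define
\begin{equation}
\Omega=I+\ix\bphi\bpsi,\qquad \tau=\det\Omega,\qquad
\tilde\bpsi=\bpsi\,\Omega^{-1},\qquad\tilde\bphi=\Omega^{-1}\bphi. \tag{3.1}
\end{equation}
We say that $\tau$ is \textit{admissible} if $\inf\tau>0$ on $\R\times[0,T]$. Let $\E$ be the set of potentials
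\begin{equation}
V=-2\,\partial_x^2\log\tau=-2\,\partial_x(\tilde\bpsi\bphi) \tag{3.2}
\end{equation}
with $\tau$ admissible. They are smooth, and they decay rapidly in $x$ with all derivatives.

The entries of $\Omega$ are explicit. Let $\Phi(\xi)=\frac12\mathrm{erfc}(-\xi/\sqrt2)$. Completing the square,
\begin{equation}
\ix p(x'-a,t_1)\,p(x'-b,t_2)\,dx'=p(a-b,t_1+t_2)\,\Phi\big(\xi(x;a,t_1;b,t_2)\big), \tag{3.3$a$}
\end{equation}
where
\begin{equation}
\xi(x;a,t_1;b,t_2)=\frac{(t_1+t_2)x-t_2a-t_1b}{\sqrt{2t_1t_2(t_1+t_2)}}. \tag{3.3$b$}
\end{equation}
We also write $\Phi_2(\cdot,\cdot\,;\varrho)$ for the joint distribution function of two standard normal variables with correlation $\varrho$.

\begin{theorem}
For $V\in\E$ and $0\le s<t\le T$, the path integral (2.4) equals
\begin{equation}
K_V=p(x-y,t-s)+\mathbf P\,\tilde\bphi(y,s)-\tilde\bpsi(x,t)\,\mathbf Q-\tilde\bpsi(x,t)\,\mathbf R\,\tilde\bphi(y,s). \tag{3.4}
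\end{equation}
The entry $P_j$ of the row $\mathbf P$ is linear in $\psi_j$, the entry $Q_i$ of the column $\mathbf Q$ is linear in $\phi_i$, and $R_{ij}$ is bilinear in $\phi_i$ and $\psi_j$. For $\psi_j=p(x-a,t+1)$ and $\phi_i=p(x-b,T+1-t)$ they are
\begin{align}
P_j&=p(x-a,t+1)\,\Phi\big(-\xi(y;a,s+1;x,t-s)\big), \tag{3.5$a$}\\
Q_i&=p(y-b,T+1-s)\,\Phi\big(\xi(x;y,t-s;b,T+1-t)\big), \tag{3.5$b$}\\
R_{ij}&=p(a-b,T+2)\,\Phi_2\big(\xi_0(x,t),-\xi_0(y,s);-\varrho\big), \tag{3.5$c$}
\end{align}
where
\[
\xi_0(x,t)=\xi(x;a,t+1;b,T+1-t),\qquad \varrho=\sqrt{\frac{(s+1)(T+1-t)}{(t+1)(T+1-s)}}.
\]
\end{theorem}

\begin{proof}
At each time define
\begin{equation}
W\chi=\chi-\tilde\bpsi J,\qquad J=\ix\bphi\chi. \tag{3.6}
\end{equation}
Let $D=\partial_t-\partial_x^2$ and $D\chi=0$. The equations for $\bpsi$, $\bphi$ and $\chi$ give $D\Omega=-2\bphi_x\bpsi$ and $DJ=-2\bphi_x\chi$. Applying $D$ to $\tilde\bpsi\Omega=\bpsi$, we find $(D\tilde\bpsi)\Omega=2(\tilde\bpsi\bphi)_x\bpsi$, that is, $(D+V)\tilde\bpsi=0$. Hence
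\[
(D+V)(\tilde\bpsi J)=-2\tilde\bpsi\bphi_x\chi-2\tilde\bpsi_x\bphi\chi=V\chi,
\]
and so $(D+V)W\chi=0$.

For any $\chi\in L^2$, with $\tilde J=\ix\tilde\bphi\chi$, differentiation gives
\begin{equation}
\partial_x(\Omega^{-1}J)=\tilde\bphi\,W\chi,\qquad \partial_x(\Omega\tilde J)=\bphi\,(\chi+\bpsi\tilde J). \tag{3.7}
\end{equation}
These two identities show that $\chi\mapsto\chi+\bpsi\tilde J$ is a left and a right inverse of $W$. Thus $W(t)$ is an isomorphism of every $H^j$, $j\ge0$, and by uniqueness
\[
U(t,s)=W(t)\,e^{(t-s)\partial_x^2}\,W(s)^{-1}.
\]
The kernel of this operator is (3.4), with
\begin{gather*}
\mathbf P=\int_y^\infty p(x-y',t-s)\bpsi(y',s)\,dy',\qquad
\mathbf Q=\ix\bphi(x',t)\,p(x'-y,t-s)\,dx',\\
\mathbf R=\ix dx'\int_y^\infty dy'\,\bphi(x',t)\,p(x'-y',t-s)\,\bpsi(y',s).
\end{gather*}
Now (3.3) gives (3.5$a$) and (3.5$b$). The ratio $R_{ij}/p(a-b,T+2)$ is the probability that the Brownian bridge from $(a,-1)$ to $(b,T+1)$ lies above $y$ at time $s$ and below $x$ at time $t$. These two positions are jointly normal with correlation $\varrho$, which gives (3.5$c$).
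\end{proof}

Eqs.~(2.1), (2.3) and (3.4) solve the IVP for the forcing term (1.4), with $\tau=\tau(X,\theta)$. As in the unforced case, only the integration against the initial data remains. For $\alpha=\omega^2$, $\omega>0$, we have $\rho=\cosh\omega t$ and $\theta=(\nu/\omega)\tanh\omega t$. Building $\tau$ with $T=\nu/\omega$ then gives a solution valid for all $t\ge0$.

As an illustration, take $N=1$, $\psi_1=p(x,t+1)$ and $\phi_1=c\,p(x,t')/p(0,T+2)$, where $t'=T+1-t$ and $-1<c\le0$. Then $\tau=1+c\,\Phi(x/\sigma)$ with $\sigma^2=2(t+1)t'/(T+2)$. The computation above also applies to $\chi=1+e^{-\kappa x+\kappa^2t}$, and gives the positive function
\begin{equation}
W\chi=\chi-\frac{c\,p(x,t+1)}{p(0,T+2)\,\tau}\left[\Phi\Big(\frac{x}{\sqrt{2t'}}\Big)+e^{\kappa^2(T+1)}\Phi\Big(\frac{x+2\kappa t'}{\sqrt{2t'}}\Big)\right]. \tag{3.8}
\end{equation}
The velocity $u=-2\partial_x\log W\chi$ describes a shock crossing the localized force $-4\partial_x^3\log\tau$. At $c=0$ it reduces to the Taylor profile $\kappa[1-\tanh(\kappa(x-\kappa t)/2)]$.

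We shall need the rule for enlarging the determinant. Transposing (3.6) and reversing time, we see that
\[
W'\eta=\eta-\Big(\ix\eta\bpsi\Big)\tilde\bphi
\]
is an isomorphism of every $H^j$ which takes adjoint solutions for the potential $0$ to adjoint solutions for $V$. Append a row $\bchi$ of $l$ forward sums to $\bpsi$, and a column $\bet$ of $l$ backward sums to $\bphi$. In the enlarged matrix, the Schur complement of $\Omega$ is
\[
I+\ix\bet\bchi-\Big(\ix\bet\bpsi\Big)\Omega^{-1}\ix\bphi\bchi.
\]
By (3.7) its $x$ derivative is $(W'\bet)(W\bchi)$. The enlarged determinant is therefore
\begin{equation}
\hat\tau=\tau\,\det\Big[I+\ix(W'\bet)(W\bchi)\Big]. \tag{3.9}
\end{equation}

\section{Solutions for a General Forcing Term}

We now come to the main result.

\begin{theorem}
For every $T>0$ and $m\ge1$, the set $\E$ is dense in the real space $C([0,T];H^m(\R))$.
\end{theorem}

By (3.9), enlarging the determinant moves the potential in the directions $\partial_x(\psi\phi)$. We show that these directions span a dense subspace at every potential, and then that they can be followed to any target. The first step uses the following lemma, proved in Appendix B. The bracket denotes the bilinear pairing in $x$.

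\begin{lemma}
Let $V_1$, $V_2$ be both of type (I), with the same $m$, or both of type (II). Let $\lambda$ be a finite positive Borel measure on $[0,T]$. Let $G$ be a bounded Borel map $[0,T]\to H^{-k}$ in case (I), or a bounded Borel function of $(x,t)$ in case (II). Suppose that
\begin{equation}
\int_{[0,T]}\langle G(s),\psi(s)\phi(s)\rangle\,d\lambda(s)=0 \tag{4.1}
\end{equation}
for all solutions $\psi$ for $V_1$ and all adjoint solutions $\phi$ for $V_2$. Then for Lebesgue almost every $t$ there is a number $c(t)$ such that, for all these $\psi$ and $\phi$,
\begin{equation}
\int_{[0,t]}\langle G(s),\psi(s)\phi(s)\rangle\,d\lambda(s)=c(t)\int\psi(x,t)\phi(x,t)\,dx. \tag{4.2}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem 2]
All functions in this proof are real, and $k=m+1$.

\textit{Step 1. For every $V\in\X_m$, the products $\psi\phi$ span a dense subspace of $\X_k$.}
By the vector valued Riesz representation theorem, a bounded functional on $\X_k$ has the form $v\mapsto\int\langle G,v\rangle d\lambda$, with $G$ and $\lambda$ as in Lemma 1. Suppose it annihilates all products. Then (4.2) holds with $V_1=V_2=V$.

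Take a nonzero test function $g\ge0$ and let $\psi_j(0)=\phi_j(T)=g(\cdot-j)$. By (2.5) with $\hat V=0$, the integrals $\int\psi_j\phi_j\,dx$ stay above a positive constant, while $\psi_j(s)\phi_j(s)\to0$ locally uniformly as $j\to\infty$. These products are bounded in $\X_k$, so for each $s$ they tend to zero weakly in $H^k$. Dominated convergence in (4.2) gives $c(t)=0$.

For each pair $\psi,\phi$, the measure $\langle G,\psi\phi\rangle d\lambda$ thus gives zero mass to $[0,t]$ for almost every $t$ and for $t=T$. Hence it vanishes. Using a countable dense set of pairs, we find that for $\lambda$-almost every $s$ we have $\langle G(s),\psi(s)\phi(s)\rangle=0$ for all pairs. The values $\psi(s)$, and likewise $\phi(s)$, are dense in $H^k$ (Appendix B, Step 1). So $G(s)=0$, and the Hahn-Banach theorem proves the claim.

Since $\partial_xH^{m+1}$ is dense in $H^m$, piecewise linear interpolation in $t$ shows that $\partial_x\X_{m+1}$ is dense in $\X_m$. The functions $\partial_x(\psi\phi)$ therefore span a dense subspace of $\X_m$.

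\textit{Step 2. The closure $\overline\E$ of $\E$ in $\X_m$ is invariant under small dressings.}
Let $V\in\overline\E$. Let $\bchi$ be a row of $l$ solutions and $\bet$ a column of $l$ adjoint solutions for $V$. Put
\begin{align}
V_\epsilon&=V-2\,\partial_x^2\log\det\Big[I+\epsilon\ix\bet\bchi\Big]\notag\\
&=V-2\epsilon\,\partial_x\Big[\bchi\Big(I+\epsilon\ix\bet\bchi\Big)^{-1}\bet\Big]. \tag{4.3}
\end{align}
The bounded functions with derivative in $H^m$ form a Banach algebra, which acts boundedly on $H^k$ by multiplication. The bilinear map $(\eta,\chi)\mapsto\ix\eta\chi$ is bounded from $H^k\times H^k$ to this algebra. So for small $\epsilon$ the inverse in (4.3) is a convergent Neumann series and the determinant is at least $2^{-l}$, uniformly in a neighborhood of $(\bchi,\bet)$. Hence $V_\epsilon\in\X_m$ depends continuously on $(V,\bchi,\bet)$, and
\begin{equation}
V_\epsilon=V-2\epsilon\,\partial_x\sum_{i=1}^l\chi_i\eta_i+O(\epsilon^2)\quad\text{in }\X_m. \tag{4.4}
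\end{equation}

We claim that $V_\epsilon\in\overline\E$. Take $V^{(j)}\in\E$ tending to $V$, with dressing operators $W_j$, $W_j'$. The translates of a Gaussian span a dense subspace of $H^k$, because its Fourier transform has no zeros. Since $W_j(0)$ and $W_j'(T)$ are isomorphisms, we can choose forward sums $\bchi_j$ and backward sums $\bet_j$ with
\[
W_j(0)\bchi_j(0)\to\bchi(0),\qquad W_j'(T)\bet_j(T)\to\bet(T)\quad\text{in }H^k.
\]
By continuous dependence, $W_j\bchi_j\to\bchi$ and $W_j'\bet_j\to\bet$ in $\X_k$. Enlarge the determinant of $V^{(j)}$ by $\bchi_j$ and $\epsilon\bet_j$. By (3.9), the new determinant is admissible for large $j$, and its potential is (4.3) formed from $(V^{(j)},W_j\bchi_j,W_j'\bet_j)$. These potentials tend to $V_\epsilon$.

\textit{Step 3. Conclusion.}
Fix $V^*\in\X_m$ and let $d(V)=\|V-V^*\|$, in the norm of $\X_m$. This function is continuous and bounded below on the complete metric space $\overline\E$, which contains $0$. Ekeland's variational principle$^{14}$ gives a point $V\in\overline\E$ such that
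\begin{equation}
d(\hat V)\ge d(V)-\tfrac13\|\hat V-V\|\quad\text{for all }\hat V\in\overline\E. \tag{4.5}
\end{equation}
Suppose $d=d(V)>0$. By Step 1 we can choose $\bchi$, $\bet$ so that $-2\partial_x\sum\chi_i\eta_i$ is within $d/4$ of $V^*-V$. For small $\epsilon>0$, eq.~(4.4) gives
\[
d(V_\epsilon)\le d-\tfrac34\epsilon d+O(\epsilon^2),\qquad \|V_\epsilon-V\|\le\tfrac54\epsilon d+O(\epsilon^2).
\]
Since $V_\epsilon\in\overline\E$ and $\frac34>\frac5{12}$, this contradicts (4.5). Hence $d=0$ and $V^*\in\overline\E$.
\end{proof}

Theorem 2 applies directly to the path integral. Let $V$ be continuous and tend to zero as $|x|\to\infty$, uniformly in $t$. Then $V$ is a uniform limit of elements of $\X_1$, and so of elements of $\E$. By (2.5), for each $\epsilon>0$ there is a closed form kernel (3.4) with
\begin{equation}
e^{-\epsilon(t-s)}\le\frac{K_{\hat V}(x,t;y,s)}{K_V(x,t;y,s)}\le e^{\epsilon(t-s)} \tag{4.6}
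\end{equation}
for all $x,y\in\R$ and $0\le s<t\le T$. For the Burgers equation, in the original variables, we obtain the following.

\begin{theorem}
Let $\nu>0$ and $F=\alpha(t)x+f(t)+F_1(x,t)$ be as in Sec.~II, with $F_1$ any bounded continuous function. There are forcing terms $F^{(j)}$ of the form (1.4), with admissible $\tau$, whose explicit solutions $u^{(j)}$ have the following properties.
\begin{itemize}
\item[(a)] $F^{(j)}\to F$ and $u^{(j)}\to u$ locally uniformly on $\R\times[0,T_0]$.
\item[(b)] If $F_1\to0$ as $|x|\to\infty$, uniformly in $t$, both limits are uniform on $\R\times[0,T_0]$.
\item[(c)] If $F_1\in C([0,T_0];H^m)$, $m\ge1$, we may also require $F^{(j)}-F\to0$ in that space.
\end{itemize}
The $F^{(j)}$ do not depend on the initial value $u_0$, and the convergence of $u^{(j)}$ is uniform over bounded sets of $u_0\in L^\infty$.
\end{theorem}

\begin{proof}
The change of variables (2.1) preserves all these statements, so let $\nu=1$ and $\alpha=f=0$. By Theorem 2 with $m+1$ in place of $m$, the functions $2V_x$, $V\in\E$, are dense in $\X_m$. They therefore approximate uniformly every $F$ as in (b). Together with (2.6) for $\delta=0$, this proves (b) and (c). For (a), multiply $F$ by a continuous compactly supported cutoff with values in $[0,1]$, equal to $1$ on $[-j,j]$. Choose $F^{(j)}$ uniformly within $1/j$ of the product, and use (2.6) with $\delta=1$.
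\end{proof}

The proof gives no bound on the size $N$ of the determinant needed for a given accuracy, and no rule for choosing its parameters. Once a determinant is chosen, its error is bounded by (2.5) and (2.6).

\section{Determination of the Forcing Term from the Kernel}

Lemma 1, applied to two different potentials, settles the uniqueness question for the inverse problem.

\begin{theorem}
Let $n\ge1$ and let $V_1$, $V_2$ be real, bounded and measurable on $\R^n\times[0,T]$. If their propagators satisfy $U_1(T,0)=U_2(T,0)$, then $V_1-V_2$ is almost everywhere a function of $t$ alone, with zero integral over $[0,T]$.
\end{theorem}

The converse is clear from (2.4), so the conclusion is sharp. For decaying potentials it gives $V_1=V_2$, which for $n\ge2$ and super-exponential decay is the theorem of ref.~13.

\begin{proof}
For a solution $\psi$ for $V_1$ and an adjoint solution $\phi$ for $V_2$,
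\[
\int\psi\phi\,dx\,\Big|_0^t=-\int_0^t\!\!\int(V_1-V_2)\psi\phi\,dx\,ds.
\]
The left side vanishes at $t=T$ by hypothesis. Lemma 1, with $G=V_1-V_2$ and $d\lambda=ds$, gives for almost every $t$
\[
\big(1+c(t)\big)\int\psi(t)\phi(t)\,dx=\int\psi(0)\phi(0)\,dx=\int\big(U_2(t,0)\psi(0)\big)\phi(t)\,dx.
\]
The values $\phi(t)$ are dense in $L^2$, so $U_2(t,0)=e(t)U_1(t,0)$ with $e=1+c$.

Apply this to a positive initial value. We obtain positive solutions with $\psi_2=e(t)\psi_1$. Pairing with a nonnegative test function shows that $e$ agrees almost everywhere with a positive absolutely continuous function, for which $e(0)=e(T)=1$. Comparing the equations for $\psi_1$ and $\psi_2$ gives $V_1-V_2=\dot e/e$.
\end{proof}

For the Burgers equation, let $F_i=2\partial_xV_i$, $i=1,2$, with $V_i$ and $F_i$ bounded and continuous. Suppose both forcing terms produce the same $u(\cdot,T)$ from every bounded $u_0$. By (2.3), for each test function $g\ge0$ there is a constant $c_g>0$ with
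\[
U_1(T,0)(1+g)=c_g\,U_2(T,0)(1+g).
\]
Letting $x\to\infty$ shows that $c_g$ does not depend on $g$. The two propagators are thus proportional, and they become equal after a constant is added to $V_2$. By Theorem 4, \textit{the two forcing terms coincide}.

\section*{Appendix A. Analytic families of solutions}

Here we embed solutions in entire families whose size is controlled by the value at one time. The argument combines the logarithmic convexity of Agmon and Nirenberg$^{15}$ with the three lines method of complex interpolation$^{16}$. Throughout, $z=t+iy$, $\mathcal H$ is a separable complex Hilbert space, and $\beta\in L^2(0,T)$ is nonnegative.

\begin{lemma}
Let $Y$ be a bounded continuous $\mathcal H$-valued function on the strip $0\le t\le T$. Suppose $(\partial_t+i\partial_y)Y=E$ in distributions, where $\|E(z)\|\le\beta(t)\|Y(z)\|$. Then $M(t)=\sup_y\|Y(t+iy)\|$ satisfies
\[
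M(t)\le C\max\{M(0),M(T)\},
\]
where $C$ depends only on $T$ and a bound for $\|\beta\|_{L^2}$.
\end{lemma}

\begin{proof}
The function $\Gamma(z)=e^{z^2}/(2\pi z)$ is a fundamental solution of $\partial_t+i\partial_y$. Since $|z|\ge|t|^{1/4}|y|^{3/4}$,
\begin{equation}
\int|\Gamma(t+iy)|\,dy\le C_T|t|^{-1/4},\qquad|t|\le2T. \tag{A.1}
\end{equation}
Let $\Delta\subset[0,T]$ be a closed interval, and let $R$ be the convolution of $\Gamma$ with the restriction of $E$ to the strip over $\Delta$. On that strip $R$ is continuous, and by (A.1) and the Schwarz inequality
\[
\|R\|\le C|\Delta|^{1/4}\|\beta\|_{L^2}\sup_\Delta M.
\]
Choose $\delta>0$ so that the coefficient of $\sup_\Delta M$ is at most $\frac14$ for $|\Delta|\le2\delta$. The function $Y-R$ is bounded and holomorphic. The maximum principle for a strip gives $\sup_\Delta M\le\max_{\partial\Delta}M+\frac12\sup_\Delta M$, that is, $\sup_\Delta M\le2\max_{\partial\Delta}M$.

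For real $\gamma$, the function $e^{\gamma z}Y$ satisfies the same hypotheses. Optimizing in $\gamma$, we get
\[
M(t)^2\le4M(t-\epsilon)M(t+\epsilon),\qquad\epsilon=\min\{\delta,t,T-t\}.
\]
Put $M_1(t)=e^{\Lambda t^2}M(t)$, where $e^{2\Lambda\delta^2}=16$, and $M^*=\sup M_1$. Then
\[
M_1(t)^2\le4e^{-2\Lambda\epsilon^2}M_1(t-\epsilon)M_1(t+\epsilon).
\]
If $\epsilon=\delta$, the right side is at most $(M^*)^2/4$. Otherwise it is at most $4M^*\max\{M_1(0),M_1(T)\}$. Hence $M^*\le4\max\{M_1(0),M_1(T)\}$.
\end{proof}

\begin{lemma}
Let $A\ge0$ be self-adjoint on $\mathcal H$, and let $B(t)$ be strongly measurable with $\|B(t)\|\le\beta(t)$. Let $U(t,s)$ be the propagator of $\dot v=-Av+B(t)v$, defined by Duhamel's formula. Put $S=U(T,0)$ and $|S|=(S^*S)^{1/2}$. Then $S$ and $S^*$ are injective, and
\begin{equation}
C^{-1}\big\||S|^{t/T}g\big\|\le\|U(t,0)g\|\le C\big\||S|^{t/T}g\big\|, \tag{A.2}
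\end{equation}
with the constant $C$ of Lemma 2.
\end{lemma}

\begin{proof}
Let $g(z)$ be entire and bounded on vertical strips, and put
\[
Y(z)=e^{-iyA}\,U(t,0)\,g(z).
\]
Pair $Y$ with a vector in the domain of $A$ and differentiate. The two terms containing $A$ cancel, leaving
\[
(\partial_t+i\partial_y)Y=e^{-iyA}B(t)U(t,0)g(z).
\]
As $e^{-iyA}$ is unitary, Lemma 2 applies to $Y$.

If $Sg=0$, take $g(z)=e^{\gamma z}g$ and let $\gamma\to+\infty$. We get $U(t,0)g=0$ for $t>0$, so $g=0$. The family $U(T,T-t)^*$ is a propagator of the same kind, with $B(T-t)^*$ in place of $B(t)$. So $S^*$ is injective too.

The vectors whose spectral support for $|S|$ is a compact subset of $(0,\infty)$ therefore form a dense subspace $\mathcal D$. For $g\in\mathcal D$ take $g(z)=|S|^{(t_0-z)/T}g$. Then $M(0)=M(T)=\||S|^{t_0/T}g\|$, and evaluating at $z=t_0$ gives the upper bound in (A.2). It extends to $\mathcal H$ by density.

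For the lower bound, write $S=O|S|$ with $O$ unitary, so that $|S^*|=O|S|O^*$, and let $\vartheta=t/T$. For $h\in\mathcal D$,
\[
\big(|S|^\vartheta g,h\big)=\big(U(t,0)g,\;U(T,t)^*O|S|^{\vartheta-1}h\big).
\]
By the upper bound for the adjoint propagator, the last vector has norm at most $C\||S^*|^{1-\vartheta}O|S|^{\vartheta-1}h\|=C\|h\|$.
\end{proof}

\begin{lemma}
Let $V$ be of type (I) or (II), and $t_0\in[0,T]$. For a dense set of initial values in $H^k$, the solution $\psi$ belongs to an entire family of solutions $z\mapsto\psi[z]\in\X_k$, bounded on vertical strips, such that
\begin{equation}
\psi[t_0]=\psi,\qquad\big\|\psi[t+iy](t)\big\|_k\le C\|\psi(t_0)\|_k\quad(0\le t\le T,\ y\in\R). \tag{A.3}
\end{equation}
The constant depends only on $T$, $k$ and the norm of $V$. The same holds for adjoint solutions, with a dense set of final values.
\end{lemma}

\begin{proof}
In the setting of Lemma 3, for $g\in\mathcal D$ put $v[z](t)=U(t,0)|S|^{(t_0-z)/T}g$. By (A.2),
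\[
\|v[t+iy](t)\|\le C\big\||S|^{t_0/T}g\big\|\le C^2\|U(t_0,0)g\|.
\]
With $\mathcal H=L^2$, $A=-\partial_x^2$ and $B=-V$, this settles type (II).

For type (I), multiplication by $V$ need not be bounded on $H^k$, so we first change the unknown. Let $r_t-r_{xx}=-V_x$ with $r(0)=0$. The energy estimate gives $r\in\X_m$ and
\[
\|r(t)\|_m^2+\int_0^t\|r_x\|_m^2\,ds\le\int_0^t\|V\|_m^2\,ds.
\]
Put $\Theta(t)=\partial_x+\kappa-r(t)$. The space $H^m$ is an algebra, and $(\partial_x+\kappa)^{-1}$ has norm $1/\kappa$ on it. So for large $\kappa$, depending only on $T$, $m$ and the norm of $V$, the map $\Theta(t):H^k\to H^m$ is an isomorphism with uniform bounds. If $\psi$ is a solution, then $v=\Theta\psi$ satisfies
\[
v_t-v_{xx}=(2r_x-V)\psi_x+(r-\kappa)V\psi=:B(t)v,
\]
because the terms in $V_x$ cancel. The norm of $B(t)$ on $H^m$ is at most $C(1+\|r_x(t)\|_m)$, which is square integrable in $t$. Lemma 3 applies with $\mathcal H=H^m$, and we set $\psi[z]=\Theta^{-1}v[z]$.

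For adjoint solutions, replace $t$ by $T-t$ and $z$ by $T-z$.
\end{proof}

\section*{Appendix B. Derivation of the identity (4.2)}

Here we prove Lemma 1. By bilinearity, (4.1) holds for complex solutions. In dimension $n$, read $\mu x$ as a scalar product and $\mu^2$ as $|\mu|^2$. Constants $C$ in Steps 2--4 depend only on $T$, $k$ and the norms of $V_1$, $V_2$, $G$.

\medskip
\textit{Step 1. Density of values.}
Fix $t$, a real $\mu$ and $g\in C_c^\infty$. We claim that there are solutions $\psi_j$ with initial values in $C_c^\infty$ such that
\begin{equation}
\big\|\cosh(\mu x)\,(\psi_j(t)-g)\big\|_k\to0. \tag{B.1}
\end{equation}
This is trivial for $t=0$, so let $t>0$. The function $v=\cosh(\mu x)\psi$ obeys the equation of $\psi$ with added terms $a_1v_x+a_0v$, where $a_0$, $a_1$ are bounded with all their derivatives. Its propagator $U_\mu$ has the properties listed at the end of Sec.~II, with constants depending on $\mu$.

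We use the classical backward uniqueness theorem$^{17}$: if $\eta\in H^1_tL^2_x\cap L^2_tH^2_x$ satisfies $\|\eta_t-\eta_{xx}\|_0\le C\|\eta\|_1$ on a time interval and vanishes at its right end, then $\eta=0$. Applied to the time reversed adjoint equation, it shows that $U_\mu(t-\delta,0)^\top$ is injective on $L^2$. Hence $U_\mu(t-\delta,0)C_c^\infty$ is dense in $L^2$. Since $U_\mu(t,t-\delta)$ is bounded from $L^2$ to $H^k$, the $H^k$ closure of $U_\mu(t,0)C_c^\infty$ contains $U_\mu(t,t-\delta)(g\cosh\mu x)$. Letting $\delta\to0$ proves (B.1).

The same holds for adjoint solutions. In particular, the values $\psi(t)$ and the values $\phi(t)$ are dense in $H^k$.

\medskip
\textit{Step 2. The left side of (4.2) is a bounded form of the values at time $t$.}
Let
\[
L(t)=\int|s-t|^{-1/4}\,d\lambda(s).
\]
This function is integrable, so it is finite almost everywhere. Fix $t_0\in(0,T)$ with $L(t_0)<\infty$. Then $\lambda$ has no atom at $t_0$. Take $\psi$, $\phi$ in the dense sets of Lemma 4, and for real $\sigma\ne t_0$ put
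\[
\mathcal I(s,\sigma)=\int\Gamma(z-t_0)\,\big\langle G(s),\psi[z](s)\,\phi[z](s)\big\rangle\,dy,\qquad z=\sigma+iy.
\]
By Cauchy's theorem, $\mathcal I(s,\sigma)$ has one value $\mathcal I_+(s)$ for $\sigma>t_0$ and one value $\mathcal I_-(s)$ for $\sigma<t_0$. The residue at $t_0$ gives
\[
\mathcal I_+(s)-\mathcal I_-(s)=\langle G(s),\psi(s)\phi(s)\rangle.
\]
Applying (4.1) for each $z$ gives $\int\mathcal I_\pm\,d\lambda=0$. Therefore
\[
\int_{[0,t_0]}\langle G,\psi\phi\rangle\,d\lambda=-\int_{s>t_0}\mathcal I_+\,d\lambda-\int_{s<t_0}\mathcal I_-\,d\lambda=-\int\mathcal I(s,s)\,d\lambda(s).
\]
By (A.1) and (A.3), the modulus of the right side is at most $CL(t_0)\|\psi(t_0)\|_k\|\phi(t_0)\|_k$. The bound extends to all $\psi$, $\phi$ by continuity.

By Step 1, whenever $L(t)<\infty$ there is thus a unique bilinear form $Z_t$ on $H^k$ with
\begin{equation}
Z_t(\psi(t),\phi(t))=\int_{[0,t]}\langle G,\psi\phi\rangle\,d\lambda,\qquad|Z_t(g,h)|\le CL(t)\|g\|_k\|h\|_k. \tag{B.2}
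\end{equation}

\medskip
\textit{Step 3. The form $Z_t$ is local.}
Fix $t_1$ and a real $\mu$, and put $\ell=2\mu(t-t_1)$. The Galilean transformation
\[
\psi^\mu=e^{\mu x+\mu^2t}\psi(x+\ell,t),\qquad\phi^\mu=e^{-\mu x-\mu^2t}\phi(x+\ell,t)
\]
maps the solutions and adjoint solutions with $C_c^\infty$ data onto those for the potentials $V_i(x+\ell,t)$. It only translates the product $\psi\phi$. So (4.1) also holds for these potentials and $G(x+\ell,t)$, first for $C_c^\infty$ data and then for all data.

Translation leaves the norms of $V_1$, $V_2$, $G$ unchanged. The forms $Z_t^\mu$ of the transformed problem therefore obey (B.2) \textit{with a constant independent of $\mu$}. Moreover $Z_t^\mu(\psi^\mu(t),\phi^\mu(t))=Z_t(\psi(t),\phi(t))$. By (B.1), this identity passes to all $g,h\in C_c^\infty$:
\begin{equation}
Z_t^\mu\big(e^{\mu x}g(\cdot+\ell),\,e^{-\mu x}h(\cdot+\ell)\big)=Z_t(g,h). \tag{B.3}
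\end{equation}
Hence $|Z_t(g,h)|\le CL(t)\|e^{\mu x}g\|_k\|e^{-\mu x}h\|_k$ for every real $\mu$.

Taking $\mu=\mathrm{Re}\,\zeta$, we see that the entire function $\zeta\mapsto Z_t(e^{-\zeta x}g,e^{\zeta x}h)$ is $O((1+|\mathrm{Im}\,\zeta|)^{2k})$. It is a polynomial, bounded for real $\zeta$, and so it is constant. In particular $Z_t(e^{i\xi x}g,h)=Z_t(g,e^{i\xi x}h)$ for real $\xi$. Fourier inversion gives $Z_t(\chi g,h)=Z_t(g,\chi h)$ for all $\chi\in C_c^\infty$.

We may therefore define a distribution $w_t$ by $\langle w_t,g\rangle=Z_t(g,\chi)$, with any $\chi\in C_c^\infty$ equal to $1$ on the support of $g$. Using (B.3) once more,
\begin{equation}
Z_t(g,h)=\langle w_t,gh\rangle,\qquad Z_t^\mu(g,h)=\langle w_t,(gh)(\cdot-\ell)\rangle. \tag{B.4}
\end{equation}

\medskip
\textit{Step 4. The distribution $w_t$ is constant in $x$.}
Let $t_1\in(0,T)$ be a Lebesgue point of $L$ with $L(t_1)<\infty$. There is then a sequence $t_2\downarrow t_1$ along which $L(t_2)\le L(t_1)+1$. By (B.2) and the density of values, for all $g,h\in H^k$,
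\begin{multline*}
Z_{t_2}\big(U_1(t_2,t_1)g,h\big)-Z_{t_1}\big(g,U_2(t_2,t_1)^\top h\big)\\
=\int_{(t_1,t_2]}\big\langle G(s),\,(U_1(s,t_1)g)\,(U_2(t_2,s)^\top h)\big\rangle\,d\lambda(s).
\end{multline*}
The same identity holds for each transformed problem. The bounds (2.7) and (B.2) are uniform in $\mu$, and $\lambda((t_1,t_2])\to0$. So for fixed $g,h\in C_c^\infty$,
\[
\sup_\mu\big|Z_{t_2}^\mu(g,h)-Z_{t_1}^\mu(g,h)\big|\to0.
\]
Given any shift $a$, choose $\mu=a/(2(t_2-t_1))$. By (B.4),
\[
\langle w_{t_2},(gh)(\cdot-a)\rangle\to\langle w_{t_1},gh\rangle.
\]
Choosing instead $\mu=0$, with translated test functions, shows that the same quantity tends to $\langle w_{t_1},(gh)(\cdot-a)\rangle$. Hence $w_{t_1}$ is translation invariant, and equals a constant $c(t_1)$. By continuity, $Z_{t_1}(g,h)=c(t_1)\int gh\,dx$ for all $g,h\in H^k$. With (B.2), this is (4.2). \qed

\end{document}
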